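\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rcas}{\mathsf{RCA}_0^*}
\newcommand{\efa}{\mathsf{EFA}}
\newcommand{\ist}{\mathsf{I}\Sigma^0_2}
\newcommand{\iso}{\mathsf{I}\Sigma^0_1}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\imp}{\rightarrow}
\newcommand{\biimp}{\leftrightarrow}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\gs}{gs}

\title{A short proof that Brown's lemma is equivalent to $\Sigma^0_2$-induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frittaion proved that Brown's lemma, a weak form of it, and the partition regularity of piecewise syndetic sets are all equivalent to $\ist$ over $\rcas$. We give a shorter, self-contained proof. Partition regularity follows from a single induction on the number of colors, with the gap bound held fixed. The reversal follows from a counting argument about binary digits. The same digits give a quick proof of the tower lower bound for the finite version of Brown's lemma.
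\end{abstract}

\maketitle

\section{Introduction}

This note concerns the amount of induction needed to prove Brown's lemma, a pigeonhole principle for sets that contain long stretches with small gaps.

\begin{Definition}[Piecewise syndetic]
A finite set $\{x_0<\dots<x_{n-1}\}$ has \emph{gaps bounded by $d$} if $x_{j+1}-x_j\leq d$ whenever $j+1<n$. We call $X\subseteq\Nb$ \emph{piecewise $d$-syndetic} if for every $n$ it has an $n$-element subset with gaps bounded by $d$, and \emph{piecewise syndetic} if this holds for some $d$.
\end{Definition}

We consider three statements, in decreasing order of apparent strength.

\begin{Theorem}[Partition regularity of piecewise syndetic sets]
If a piecewise syndetic set is partitioned into $X_0,\dots,X_{r-1}$, then some $X_i$ is piecewise syndetic.
\end{Theorem}

\begin{Theorem}[Brown's lemma]
For each $C\colon\Nb\to r$, some piecewise syndetic set is $C$-homogeneous.
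\end{Theorem}

\begin{Theorem}[Weak Brown's lemma]
For each $C\colon\Nb\to r$ there is $d$ such that, for every $n$, some $C$-homogeneous set with $n$ elements has gaps bounded by $d$.
\end{Theorem}

In the weak form the color may depend on $n$. The lemma comes from Brown's work on locally finite semigroups \cite{Bro68,Bro71}; for partition regularity see \cite[Theorem 1.24]{Fur81}. Frittaion \cite[Theorem 5.5]{Fri17} showed that each of the three statements is equivalent to $\ist$ over $\rcas$. We reprove this result in full as Theorem \ref{main}. \smallskip

For the forward direction, \cite{Fri17} follows an argument credited there to Kreuzer. Bounded $\Sigma^0_2$-comprehension produces the family of all sets of colors with syndetic union, and a minimal member of this family gives Brown's lemma. A separate construction then transfers the result from $\Nb$ to an arbitrary piecewise syndetic set. Angl\`es d'Auriac, Liu, Mignoty and Patey \cite[Lemma 2.9]{ALMP23}, working with words, avoid the transfer by writing the given set as the intersection of a thick set and a syndetic set. They still use bounded comprehension and a minimal set of colors.

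We use none of these devices. Being piecewise syndetic is a $\Sigma^0_3$ property, but being piecewise $d$-syndetic for a \emph{fixed} $d$ is $\Pi^0_2$. So we can add the colors one at a time and stop when their union becomes piecewise $d$-syndetic. The familiar argument for two colors then shows that the last color added is piecewise syndetic. \smallskip

For the reversal we keep Frittaion's idea of taking a product of colorings by alternating blocks, whose lengths are controlled by guesses at witnesses. Products of this kind also occur in \cite{CGM10,FP17}. His verification needs the guesses to converge, which $\rcas$ does not guarantee. He therefore argues once under $\iso$, repeats the argument with other guesses to obtain $\iso$, and in both cases passes from strong collection to induction by a theorem in \cite{HP93}. The reversal for the related principle $\mathsf{ECT}$ in \cite[Theorem 7]{DHH20} also establishes $\iso$ first.

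We replace convergence by an explicit bound on the size of homogeneous sets. This gives one lemma that needs only $\Sigma^0_0$-induction, and two instances of it bound the two quantifiers of a $\Sigma^0_2$-formula. Limits, collection schemes and the preliminary proof of $\iso$ all drop out. \smallskip

The last section, which is not needed for Theorem \ref{main}, applies the same kind of coloring to the finite version of Brown's lemma.

\section{Preliminaries}

For background on reverse mathematics see \cite{Sim09}. The system $\rcas$ of Simpson and Smith \cite{SS86} has the basic axioms for $+$, $\cdot$ and exponentiation, $\Delta^0_1$-comprehension, and $\Sigma^0_0$-induction. The scheme $\ist$ is induction for formulas $\exists y\forall z\,\theta$ with $\theta$ in $\Sigma^0_0$. Formulas may contain number and set parameters.

Finite sets are coded by numbers. We use only the routine facts that $\rcas$ proves the $\Sigma^0_0$ least number principle, that it can count and enumerate finite sets, and that each $\Sigma^0_0$-definable subset of $\{0,\dots,a-1\}$ has a unique binary code below $2^a$. We write
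\[ \bit(y,s)=\lfloor s/2^y\rfloor \bmod 2 \]
for the $y$th binary digit of $s$. Observe that $\bit(y,s)=1$ implies $y<s$.

\section{Brown's lemma}

We begin with the strongest of the three statements.

\begin{Theorem}\label{forward}
Over $\rcas$, $\ist$ implies partition regularity of piecewise syndetic sets.
\end{Theorem}

\begin{proof}
Let $X_0\cup\dots\cup X_{r-1}$ be piecewise $d$-syndetic, and put $X_i=\emptyset$ for $i\geq r$. Consider the $\Sigma^0_2$-formula
\[ \varphi(k)\colon\quad \exists e\ \Big(\bigcup_{i<k}X_i \text{ has no $e$-element subset with gaps bounded by } d\Big). \]
It holds for $k=0$ and fails for $k\geq r$. By $\ist$ there is $k<r$ such that $\varphi(k)$ holds and $\varphi(k+1)$ fails. Fix a witness $e>0$ for $\varphi(k)$.

Given $n$, take an $ne$-element subset of $\bigcup_{i\leq k}X_i$ with gaps bounded by $d$, and cut it into $n$ blocks of $e$ consecutive elements. By the choice of $e$, every block meets $X_k$. The first elements of $X_k$ in the blocks form an $n$-element set with gaps bounded by $2ed$. Hence $X_k$ is piecewise $2ed$-syndetic.
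\end{proof}

\begin{Theorem}[Frittaion]\label{main}
The following statements are pairwise equivalent over $\rcas$:
\begin{enumerate}[$(1)$]
\item $\ist$;
\item Brown's lemma;
\item partition regularity of piecewise syndetic sets;
\item weak Brown's lemma.
\end{enumerate}
\end{Theorem}

The reversal rests on the next observation, which is the diagonalization of \cite[Lemma 5.6]{Fri17} for blocks of length $2^y$.

\begin{Lemma}[$\rcas$]\label{digit}
If a finite set $H$ has gaps bounded by $2^y$ and $\bit(y,\cdot)$ is constant on $H$, then $|H|\leq 2^y$.
\end{Lemma}

\begin{proof}
From one element of $H$ to the next, $\lfloor s/2^y\rfloor$ grows by at most $1$ and keeps its parity. So it is constant on $H$.
\end{proof}

\begin{Lemma}[$\rcas$]\label{bound}
Assume weak Brown's lemma, and let $\theta(i,y,z)$ be $\Sigma^0_0$. For every $a$ there is $d$ such that, for all $i<a$,
\[ \exists y\,\forall z\,\theta(i,y,z)\ \imp\ \forall t\,(\exists y<d)(\forall z<t)\,\theta(i,y,z). \]
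\end{Lemma}

\begin{proof}
Let $m_i(s)$ be the least $y$ such that $(\forall z<s)\,\theta(i,y,z)$, if there is one. Color $s$ by the set
\[ C(s)=\{i<a\colon m_i(s)\text{ is defined and }\bit(m_i(s),s)=1\}. \]
Only values $m_i(s)<s$ can put $i$ into $C(s)$. So this definition is $\Sigma^0_0$, and the coloring $C\colon\Nb\to 2^a$ exists. Let $d$ be given by weak Brown's lemma for $C$.

Fix $i<a$ and $w$ with $\forall z\,\theta(i,w,z)$. Then $m_i$ is total, nondecreasing and bounded by $w$. We must show that $m_i(t)<d$ for all $t$. Suppose that $m_i(t)\geq d$, and let $H$ be any finite $C$-homogeneous set with gaps bounded by $d$. The elements $s\geq t$ of $H$ fall into the sets
\[ H_y=\{s\in H\colon s\geq t\text{ and }m_i(s)=y\},\qquad d\leq y\leq w. \]
Since $m_i$ is nondecreasing, $H_y$ consists of consecutive elements of $H$, so its gaps are bounded by $d\leq 2^y$. For $s\in H_y$ we have $\bit(y,s)=1$ iff $i\in C(s)$, so $\bit(y,\cdot)$ is constant on $H_y$. Lemma \ref{digit} gives $|H_y|\leq 2^y$, and therefore
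\[ |H|\leq t+\sum_{y\leq w}2^y<t+2^{w+1}. \]
This bound does not depend on $H$, which contradicts the choice of $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{forward} gives $(1)\imp(3)$. We have $(3)\imp(2)$ because $\Nb$ is piecewise $1$-syndetic, and $(2)\imp(4)$ is immediate.

Assume $(4)$. Let $\varphi(i)$ be $\exists y\forall z\,\theta(i,y,z)$ with $\theta$ in $\Sigma^0_0$, and suppose that $\varphi(0)$ and $\forall i\,(\varphi(i)\imp\varphi(i+1))$ hold. Fix $a$, and let $d$ be given by Lemma \ref{bound}.

Now apply the lemma to $\neg\theta(i,y,z)$. This time the index is the pair $(i,y)$ with $i<a$ and $y<d$, coded as $ay+i<ad$, the existential variable is $z$, and the universal quantifier is vacuous. Taking $t=1$ in the conclusion, we obtain $e$ such that
\[ \tag{$*$} \exists z\,\neg\theta(i,y,z)\ \imp\ (\exists z<e)\,\neg\theta(i,y,z)\qquad\text{for all $i<a$ and $y<d$.} \]
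It follows that, for all $i<a$,
\[ \varphi(i)\ \biimp\ (\exists y<d)(\forall z<e)\,\theta(i,y,z). \]
Indeed, the implication from left to right is the choice of $d$ with $t=e$, and the converse is $(*)$. The right-hand side is $\Sigma^0_0$, so $\Sigma^0_0$-induction yields $\varphi(i)$ for all $i<a$. As $a$ was arbitrary, $\forall i\,\varphi(i)$ holds. This proves $(1)$.
\end{proof}

\section{Finite Brown's lemma}

For a finite set $H$, let $\gs(H)$ be the least $d\geq1$ that bounds the gaps of $H$. The finite version of Brown's lemma says that for all $f\colon\Nb\to\Nb$ and $r>0$ there is $n$ such that each $r$-coloring of $\{0,\dots,n-1\}$ admits a homogeneous $H$ with $|H|>f(\gs(H))$. The least such $n$ is denoted by $B_f(r)$. Put $2_0=1$ and $2_{i+1}=2^{2_i}$.

For $f(d)=2^d$, the bound $B_f(2^a)>2_a$ is proved in \cite[Theorem 6.7]{Fri17} by a recursive construction with three invariants. Reading digits at fixed positions gives it directly, with one more level in the tower.

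\begin{Theorem}\label{finite}
If $f(d)=2^d$, then $B_f(2^a)>2_{a+1}$ for every $a$.
\end{Theorem}

\begin{proof}
Color $s<2_{a+1}$ by $\langle\bit(2_i,s)\colon i<a\rangle$. Let $H$ be homogeneous, and let $i\leq a$ be largest with $2_i\leq\gs(H)$. Then $|H|\leq 2^{2_i}$. This is trivial if $i=a$. If $i<a$, then $\gs(H)<2^{2_i}$ and Lemma \ref{digit} applies with $y=2_i$. Thus $|H|\leq 2^{\gs(H)}$.
\end{proof}

In particular, this $B_f$ is not elementary recursive. The system $\rcas$ is $\Pi_2$-conservative over $\efa$ \cite{SS86}, and the provably recursive functions of $\efa$ are elementary. So, as in \cite{Fri17}, the finite version of Brown's lemma is unprovable in $\rcas$.

\end{document}
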